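\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}

\title{Brill-Noether loci of the expected codimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The curves of genus $g$ that have a linear series of degree $d$ and dimension $r$ form a closed subset $\M^r_{g,d}$ of $\M_g$.
A theorem of Teixidor i Bigas states that if $-g+r+1\le\rho(g,r,d)\le 0$, this subset has a component of codimension $-\rho$ along which the Petri map is generically onto.
We give a short proof that glues two smooth curves at a time.
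It needs no classification of limit linear series and no computation with the Petri map.

Mathematics Subject Classification 14H10, 14H51
\end{abstract}

\maketitle

On a smooth complex curve $C$ of genus $g$, the scheme $G^r_d(C)$ of linear series of degree $d$ and dimension $r$ has expected dimension $\rho=\rho(g,r,d)=g-(r+1)(g-d+r)$.
For $\rho\le0$, the locus $\M^r_{g,d}\subseteq\M_g$ of curves with such a series has expected codimension $-\rho$.
In the same range, the Petri map
\[ V\otimes H^0(K_C\otimes L^{-1})\longrightarrow H^0(K_C) \]
of a series $(L,V)$ has maximal rank when it is onto.

Families of curves with the expected number of moduli have been built by smoothing reducible curves in projective space, from Sernesi \cite{S} to Ballico \cite{Ba}.
With limit linear series, and with input from \cite{K} and \cite{S}, Pflueger \cite{P3} found a component of the expected dimension in the space of pairs (curve, series) for $-\rho\le g-3$.
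Bud and Haburcak \cite{BH} gave another gluing argument for $-\rho\le\lceil g/2\rceil$.
The theorem of Teixidor i Bigas \cite[Theorem 2.1]{T} covers $-\rho\le g-r-1$ and includes the surjectivity of the Petri map.
Her proof matches limit linear series on chains of elliptic curves with fillings of a rectangle, and constructs fillings according to the parity of $r$.
It then multiplies limit sections by those of the Serre dual series and applies an independence criterion from earlier work.

We reprove her theorem (see Theorem \ref{main}) without these steps.
Our induction carries two properties.
The first is that the series under construction has no first order deformations on its curve.
At the end, this says that the Petri map is onto.
The second is that, near the curve, \emph{every} Brill-Noether locus has at least its expected codimension.
This bound is what allows each smoothing.
It also shows that the family we construct does not lie in a larger component of $\M^r_{g,d}$ coming from some other series, which a dimension count for one series would not rule out.
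Besides classical facts on linear series and Schubert calculus, we use only the smoothing theorem for a curve with one node.

Smoothing by a dimension count over the moduli space is due to Eisenbud and Harris \cite{EH2}, and so is the production of Weierstrass points by attaching elliptic curves with torsion \cite{EH3}.
Recording a series by a partition and assembling a rectangle from smaller shapes are ideas of Pflueger \cite{P1}, \cite{P3}, and our series on the elliptic curve is of the kind used in \cite[Section 6]{P2}.
What we add is the bound on all series at once, and a way of cutting up the rectangle for which that bound survives.

\section{Gluing pointed curves.}

Fix $g$ and $r\ge1$, and put $D=g+r$.
In this section all genera are at most $g$, and all linear series have degree $D$ and dimension at most $r$.
Pointed curves are stable.
By the curves \emph{near} a given one we mean the fibers of a universal deformation over a small enough base, which is smooth and \'etale over the moduli stack.

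The \emph{type} $\tau$ of a series on a smooth pointed curve $C$ of genus $h$ consists of its dimension $s$ and its vanishing orders $a^i_0<\dots<a^i_s$ at each marked point.
There are finitely many types.
Put
\[ \rho(\tau)=\rho(h,s,D)-\sum_{i,j}(a^i_j-j), \]
and let $G_\tau(C)$ be the scheme of series with at least the vanishing prescribed by $\tau$.

Let $X=Y\cup Z$ be obtained from two smooth pointed curves by identifying a marked point of each.
A limit series on $X$ is a pair of series of the same dimension $s$ on $Y$ and $Z$, its \emph{aspects}, whose orders at the node satisfy $a^Y_j+a^Z_{s-j}\ge D$ for all $j$.
It is \emph{refined} if these are all equalities.
Its type $\tau$ records $s$ and the vanishing at the remaining marked points.
Adding up the inequalities shows that the types of the aspects satisfy
\begin{equation}\label{add} \rho(\tau_Y)+\rho(\tau_Z)\le\rho(\tau). \end{equation}
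We use the smoothing theorem of \cite{EH2} in the form given by Osserman.

\begin{theorem}[{\cite[Theorem 5.3 and Section 6]{O}}]\label{lls}
Let $B$ parameterize the curves near $X$.
For each type $\tau$ there is a projective morphism $G_\tau\to B$ with the following properties.
\begin{enumerate}
\item[(a)] The fiber over a smooth curve $C$ is $G_\tau(C)$. A point over a nodal curve gives a limit series on it with at least the vanishing prescribed by $\tau$.
\item[(b)] The dimension of $G_\tau$ at each point is at least $\dim B+\rho(\tau)$.
\item[(c)] A refined limit series of type $\tau$ on $X$ gives a point of $G_\tau$, near which the fiber over $X$ is isomorphic as a scheme to $G_{\tau_Y}(Y)\times G_{\tau_Z}(Z)$.
\end{enumerate}
\end{theorem}

\begin{definition}
A series of type $\tau$ on a smooth pointed curve $C$ is {\bf rigid} if it is a reduced isolated point of $G_\tau(C)$.
The pointed curve $C$ is {\bf tame} if, for every $\tau$, the curves near $C$ that have a series of type $\tau$ form a set of codimension at least $-\rho(\tau)$, possibly empty.
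For $X=Y\cup Z$, tameness is defined in the same way, with limit series and with codimension measured among the nodal curves near $X$.
\end{definition}

Extra vanishing lowers $\rho$, so the same bound then holds for series with at least the vanishing prescribed by $\tau$.
The nodal deformations of $X$ are the pairs of deformations of $Y$ and $Z$.
Hence, by \eqref{add}, \emph{$X$ is tame whenever $Y$ and $Z$ are}.

\begin{lemma}\label{smooth}
Suppose that $X=Y\cup Z$ is tame and has a refined limit series of type $\tau$ with rigid aspects.
Then some smooth curve near $X$ is tame and has a rigid series of type $\tau$.
\end{lemma}

\begin{proof}
Let $\Delta\subset B$ be the divisor of nodal curves.
For any type $\sigma$, the image of $G_\sigma$ is closed and meets $\Delta$ in dimension at most $\dim B-1+\rho(\sigma)$.
After shrinking $B$, each of these images therefore has dimension at most $\dim B+\rho(\sigma)$.
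So all smooth curves near $X$ are tame.

Let $\ell\in G_\tau$ be the given limit series.
By (c), the map $G_\tau\to B$ is unramified at $\ell$.
Thus the part of $G_\tau$ over $\Delta$ has dimension at most $\dim B-1+\rho(\tau)$ at $\ell$.
By (b), every neighborhood of $\ell$ contains series on smooth curves.
Being unramified over $B$ and having no more vanishing than $\tau$ are open conditions, so these series are rigid of type $\tau$ if the neighborhood is small.
\end{proof}

On a curve of genus $h$ with a single marked point, write the vanishing orders of a series as $D-u_j$, with $0\le u_0<\dots<u_s$.
We call the $u_j$ its \emph{pole orders}, and we call the non-increasing sequence
\[ \lambda_j=h+j-u_j \]
its \emph{shape}.
With $|\lambda|=\sum\lambda_j$, one has $-\rho(\tau)=|\lambda|-h$.

\begin{definition}
A vector of $r+1$ non-negative integers {\bf occurs in genus $h$} if, when sorted into non-increasing order, it is the shape of a rigid series on a tame smooth one-pointed curve of genus $h$.
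\end{definition}

The next lemma lets us add such vectors, and the one after it provides the summands.

\begin{lemma}\label{sum}
Suppose that $x$ and $y$ occur in genus $h$ and $k$ respectively, and that a single permutation sorts both $x$ and $x+y$.
Then $x+y$ occurs in genus $h+k$.
\end{lemma}

\begin{proof}
Let $u,v,w$ be the pole orders that correspond to $x,y,x+y$ in genus $h,k,h+k$.
Consider the series on $\PP^1$ that vanish to orders at least $u_j$ at $0$, $v_j$ at $1$ and $D-w_j$ at $\infty$.
They form an intersection of three Schubert varieties.
We claim that it is one reduced point.

Let $\alpha,\beta,\gamma$ be the partitions with parts $u_j-j$, $v_j-j$, $w_j-j$.
By hypothesis, the numbers $w_j-u_j$ are the parts of $\beta$ in some order.
In particular $|\gamma|=|\alpha|+|\beta|$, so the three conditions use up the total ramification $(r+1)(D-r)$ given by the Pl\"ucker formula.
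Hence each series in the intersection has exactly the prescribed orders and is unramified elsewhere.
As in \cite{EH1}, the intersection is then finite, since it misses the ample divisor of series ramified at a fourth point.
Its length is the coefficient of the Schur function $s_\beta$ in
\[ s_{\gamma/\alpha}=\det(H_{w_i-u_j})=\sum_\pi \operatorname{sgn}(\pi)\prod_jH_{w_j-u_{\pi(j)}}, \]
where the $H_n$ are the complete symmetric functions.
This coefficient is known to be $1$ (see for instance \cite{M}), for the following reason.
The coefficient of $s_\beta$ in $\prod H_{c_j}$ is a Kostka number.
It is $1$ if $c$ is a permutation of $\beta$.
It is $0$ unless $\beta$ dominates $c$, which forces $\sum c_j^2\le\sum\beta_j^2$.
For $\pi\ne\mathrm{id}$, the rearrangement inequality gives $\sum(w_j-u_{\pi(j)})^2>\sum(w_j-u_j)^2=\sum\beta_j^2$.
So only the identity contributes, and the claim follows.

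We thus have a rigid series on $(\PP^1,0,1,\infty)$.
This pointed curve is tame, because by the Pl\"ucker formula all its series have $\rho(\tau)\ge0$.
Attach at $0$ the curve on which $x$ occurs and apply Lemma \ref{smooth}.
Attach the curve on which $y$ occurs at the marked point that comes from $1$, and apply Lemma \ref{smooth} again.
The resulting series has pole orders $w$.
\end{proof}

\begin{lemma}\label{block}
Let $y$ be a vector of $r+1$ non-negative integers.
Suppose that one entry $h$ is larger than the sum of the others, and that the others differ from one another by at most $1$.
Then $y$ occurs in genus $h$.
\end{lemma}

\begin{proof}
It is enough to treat the case in which the other entries add up to $h-1$.
Indeed, this case includes $(1,0,\dots,0)$, which Lemma \ref{sum} then lets us add to the largest entry repeatedly.
So write $h=qr+i$ with $1\le i\le r$, and let
\[ \lambda_0=h,\qquad \lambda_1=\dots=\lambda_{i-1}=q+1,\qquad \lambda_i=\dots=\lambda_r=q. \]
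We prove by induction on $h$ that there is a tame curve $(C,P)$ of genus $h$ whose first $r+1$ Weierstrass non-gaps are $u_j=h+j-\lambda_j$.
This suffices, because for every $s\le r$ the series $H^0(\cO(u_sP))\subseteq H^0(\cO(DP))$ is rigid.
In fact, a first order deformation keeps a section with all $D$ zeros at $P$, so the bundle does not move, and the space of sections must stay inside $H^0(\cO(u_sP))$.

For $h=1$ any elliptic curve will do, since all shapes on it have sum at most $1$ by Riemann-Roch.
In passing from $h$ to $h+1$, the entries $\lambda_0$ and $\lambda_i$ grow by one.
So the new non-gaps must be
\[ u'_0=u_0=0,\qquad u'_i=u_i,\qquad u'_j=u_j+1\quad(j\ne0,i). \]
Put $l=u_i=h+i-q$ and $s=\min(r,h)$.
Then $i\le s$ and $u'_s\le h+s$.
Moreover,
\begin{equation}\label{key} 2l>h+s\quad\text{if } r\ge2. \end{equation}
Indeed, if $q=0$ then $l=2h=h+s$, and if $q\ge1$ then $2l-h-s=(q-1)(r-2)+3i-2$.
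Let $(E,P,Q)$ be an elliptic curve on which $P-Q$ has order $l$.
Let $X=C\cup E$, glued at $P$ and marked at $Q$.

\emph{The limit series.}
For $j\le s$ the bundle $\cO_E(u'_jQ-u_jP)$ is trivial if $j=0,i$ and has degree one otherwise.
Let $f_j$ span its sections.
For $j\neq0,i$, the numbers $u_j$ and $u'_j$ lie strictly between $0$ and $2l$ by \eqref{key}, and they differ from $l=u_i=u'_i$.
So $l$ divides neither, and the zero of $f_j$ is not $P$ or $Q$.
Thus every $f_j$, viewed as a section of $\cO_E(DQ)$, has order exactly $u_j$ at $P$ and $D-u'_j$ at $Q$.

The series $\langle f_0,\dots,f_s\rangle$ is rigid.
Its flags of vanishing at $P$ and $Q$ are opposite, so in a first order deformation each $f_j$ lifts to a section with the same vanishing.
The lift of $f_0$ shows that the bundle does not move, and the vanishing then determines each lift up to a scalar.
Together with $H^0(\cO_C(u_sP))$, this series gives a refined limit series on $X$ with rigid aspects.

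\emph{The curve $X$ is tame.}
Take a limit series on a nodal curve $C^*\cup E^*$ near $X$, with shape $\mu$ and pole orders $v'_j=h+1+j-\mu_j$ at $Q$.
We must show that it imposes at least $|\mu|-h-1$ conditions on the curve, and we may assume $|\mu|>0$.
Let $v_j$ be the pole orders of the aspect on $C^*$.
For each $j$, a dimension count gives a section of the aspect on $E^*$ that vanishes to order at least $v_j$ at $P$ and at least $D-v'_j$ at $Q$.
Hence $v_j\le v'_j$.
Call $j$ \emph{tight} if $v_j=v'_j$.
In that case the bundle on $E^*$ is $\cO(v_jP+(D-v_j)Q)$, so
\begin{equation}\label{tors} (v_j-v_k)(P-Q)\sim0\quad\text{if $j$ and $k$ are tight.} \end{equation}
The indices with $\mu_j\ge1$ form an initial segment.
Suppose that $n$ of them are tight.
The subseries on $C^*$ given by this segment has a shape with sum at least $|\mu|-n$.
As $C$ is tame, this imposes at least $|\mu|-n-h$ conditions on $C^*$, which is enough if $n\le1$.

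For each of the $n$ tight indices we have $v_j\le h+j\le h+r$.
We also have $v_j\le2h$.
If not, then $j\ge1$, and $v_{j-1}\le v_j-2$, since $v_{j-1}=v_j-1$ would make $j-1$ tight and give $P\sim Q$.
Riemann-Roch in degree $v_j-2\ge2h-1$ then yields $j\le v_j-1-h$, contradicting $v_j\le h+j$.
So these $n$ values $v_j$ lie in $[0,h+s]$.
Near $E$, the order of $P-Q$ is at least $l$, so by \eqref{tors} they are at least $l$ apart.
Therefore $n\le2$, by \eqref{key} if $r\ge2$ and trivially if $r=1$.
When $n=2$, relation \eqref{tors} is one condition on $(E^*,P,Q)$, and it supplies the one that was missing.

Lemma \ref{smooth} now gives a tame curve $(C',P')$ of genus $h+1$ and a rigid series $V$ on it with pole orders $u'_0,\dots,u'_s$.
As $u'_0=0$, its bundle is $\cO(DP')$.
Moreover $V=H^0(\cO(u'_sP'))$, for otherwise we could deform $V$ by adding multiples of a missing section to the basis element with pole order $u'_s$.
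So $u'_0,\dots,u'_s$ are the first non-gaps of $P'$.
If $s<j\le r$, then $j\ge h+1$, and the $j$-th non-gap is $h+1+j=u'_j$ by Riemann-Roch.
\end{proof}

\section{A component of codimension $-\rho$ with surjective Petri map.}

It remains to write a constant vector as a sum of vectors from Lemma \ref{block}, in an order allowed by Lemma \ref{sum}.
The statement in \cite{T} also assumes $r+1\le g-d+r$, which we will not need.
For $r=0$, the condition $\rho\le0$ leaves only the trivial series of degree $0$.

\begin{theorem}\label{main}
Let $r\ge1$ and $-g+r+1\le\rho(g,r,d)\le0$.
Then $\M^r_{g,d}$ has an irreducible component of codimension $-\rho$ in $\M_g$ whose general curve carries a complete $g^r_d$ with surjective Petri map.
\end{theorem}

\begin{proof}
Put $b=g-d+r$ and $e=-\rho=(r+1)b-g$.
The hypothesis reads $0\le2e\le(r+1)(b-1)$.
We first show that $(b,\dots,b)$ occurs in genus $g$.

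Write $e=N\binom{r+1}2+e'$ with $0\le e'<\binom{r+1}2$.
Choose a simple graph $\Gamma$ with $r+1$ vertices and $e'$ edges whose degrees differ by at most $1$.
(Minimize the sum of the squares of the degrees: if two degrees differed by $2$ or more, we could lower it by moving the end of an edge from one vertex to the other.)
Number the vertices $0,\dots,r$, always taking next a vertex with the most neighbors among those already numbered.
Then add $N$ edges between every two vertices.
The resulting multigraph has $e$ edges.
Its degrees differ by at most $1$ and have mean at most $b-1$, so they are all at most $b-1$.

Put $c=\lceil N/2\rceil$.
For $i<j$, direct $c$ of the edges between $i$ and $j$ towards $i$, and the rest towards $j$.
For $i\ne j$, let $n_{ij}$ be the number of edges from $i$ to $j$, so that $n_{ij}\in\{N-c,N-c+1\}$.
Define the diagonal entries $n_{tt}$ so that every column of the matrix $(n_{ij})$ adds up to $b$.
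Then
\[ \sum_t n_{tt}=(r+1)b-e=g,\qquad n_{tt}-\sum_{j\ne t}n_{tj}=b-\deg(t)\ge1. \]
By Lemma \ref{block}, row $t$ occurs in genus $n_{tt}$.

For $1\le t\le r+1$, let $x^t$ be the sum of rows $0,\dots,t-1$.
Its first $t$ entries equal $b-c(r+1-t)$.
For $t\le j\le r$ we have
\[ x^t_j\le x^t_t\le b-c(r+1-t). \]
The first inequality comes from the numbering.
The second holds because vertex $t$, besides the $x^t_t$ edges from earlier vertices, has $c$ edges to vertex $0$ and $c$ edges from each of the $r-t$ later vertices.
So, in both $x^t$ and $x^{t+1}$, the entries in positions $0,\dots,t$ are non-increasing and at least as large as all the others.
The other entries receive increments $n_{tj}$ that differ by at most $1$, so no strict inequality among them is reversed.
Hence one permutation sorts both $x^t$ and $x^{t+1}$.
By Lemma \ref{sum} and induction on $t$, the vector $x^{r+1}=(b,\dots,b)$ occurs in genus $g$, say on $(C,P)$.

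The corresponding type $\tau$ has vanishing orders $b,b+1,\dots,b+r$, and $D-b=d$.
On any pointed curve of genus $g$, removing the base divisor $bP$ therefore identifies $G_\tau$ with $G^r_d$.
So tameness says that $\M^r_{g,d}$ has codimension at least $e$ at $C$, and rigidity gives a reduced isolated point $\ell$ of $G^r_d(C)$.

Let $\mathcal Z$ be a component through $(C,\ell)$ of the space of pairs consisting of a curve and a $g^r_d$.
It is proper over $\M_g$ and has dimension at least $3g-3-e$ \cite[Chapter XXI]{ACG}.
The pairs $(C',\ell')$ with $T_{\ell'}G^r_d(C')=0$ form an open subset of $\mathcal Z$, which is dense because it contains $(C,\ell)$.
Thus $\mathcal Z$ is generically finite over $\M_g$, and its image is a closed irreducible subset of $\M^r_{g,d}$ through $C$ of codimension at most $e$.
By the bound at $C$, this image is a component of $\M^r_{g,d}$ of codimension exactly $e$.

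Finally, the tangent space to $G^r_d(C')$ at $(L,V)$ is an extension of the annihilator of the image of the Petri map by $\operatorname{Hom}(V,H^0(L)/V)$ \cite[Chapter IV, Proposition 4.1]{ACGH}.
It vanishes exactly when the series is complete and its Petri map is onto.
\end{proof}

\begin{example}
Take $g=14$, $r=3$, $d=11$, so that $b=6$ and $e=10=g-r-1$.
Here $N=c=1$ and $\Gamma$ is a $4$-cycle.
The matrix and the partial sums of its rows are
\[ (n_{ij})=\begin{pmatrix}3&1&0&1\\1&3&1&0\\1&1&4&1\\1&1&1&4\end{pmatrix},\qquad
\begin{matrix}x^1=(3,1,0,1),\\x^2=(4,4,1,1),\\x^3=(5,5,5,2),\\x^4=(6,6,6,6).\end{matrix} \]
The curve is assembled from four curves, of genera $3,3,4,4$, each attached at a Weierstrass point.
\end{example}

\begin{remark}
An elliptic curve with torsion costs one condition, and tameness can be lost if it allows three tight indices.
Inequality \eqref{key} prevents this because the torsion order is large compared with the genus already built.
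The rational curves of Lemma \ref{sum} let each summand start again from genus one, so \eqref{key} is only needed inside each summand.
\end{remark}

\begin{thebibliography}{ACGH}

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba, P. Griffiths, \emph{Geometry of algebraic curves, Vol. II}, Springer, 2011.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem[Ba]{Ba} E. Ballico, \emph{Good components of curves in projective spaces outside the Brill-Noether range}, Turkish J. Math. 45 (2021), 423--444.

\bibitem[BH]{BH} A. Bud, R. Haburcak, \emph{Maximal Brill-Noether loci via degenerations and double covers}, arXiv:2404.15066.

\bibitem[EH1]{EH1} D. Eisenbud, J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. 74 (1983), 371--418.

\bibitem[EH2]{EH2} D. Eisenbud, J. Harris, \emph{Limit linear series: basic theory}, Invent. Math. 85 (1986), 337--371.

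\bibitem[EH3]{EH3} D. Eisenbud, J. Harris, \emph{Existence, decomposition, and limits of certain Weierstrass points}, Invent. Math. 87 (1987), 495--515.

\bibitem[K]{K} J. Komeda, \emph{On primitive Schubert indices of genus $g$ and weight $g-1$}, J. Math. Soc. Japan 43 (1991), 437--445.

\bibitem[M]{M} P. McNamara, \emph{Necessary conditions for Schur-positivity}, J. Algebraic Combin. 28 (2008), 495--507.

\bibitem[O]{O} B. Osserman, \emph{A limit linear series moduli scheme}, Ann. Inst. Fourier 56 (2006), 1165--1205; arXiv:math/0407496.

\bibitem[P1]{P1} N. Pflueger, \emph{On linear series with negative Brill-Noether number}, arXiv:1311.5845.

\bibitem[P2]{P2} N. Pflueger, \emph{On non-primitive Weierstrass points}, arXiv:1608.05666.

\bibitem[P3]{P3} N. Pflueger, \emph{Linear series with $\rho<0$ via thrifty lego-building}, arXiv:2201.08869.

\bibitem[S]{S} E. Sernesi, \emph{On the existence of certain families of curves}, Invent. Math. 75 (1984), 25--57.

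\bibitem[T]{T} M. Teixidor i Bigas, \emph{Brill-Noether loci}, arXiv:2308.10581.

\end{thebibliography}

\end{document}
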